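\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{\mathsf{dist}}
\DeclareMathOperator{\Hdist}{\mathsf{hdist}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[Invariance of the coset intersection complex]{A short proof of the quasi-isometry invariance of the coset intersection complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abbott and Mart\'inez-Pedroza showed that a quasi-isometry of group pairs induces a simplicial map of coset intersection complexes which is both a homotopy equivalence and a quasi-isometry. We give a short, self-contained proof. The only counting involved is that boundedly many peripheral cosets meet a ball of given radius. The pigeonhole principle then yields the topological statements, and the Cauchy--Schwarz inequality yields the metric one. The invariance of finite height and finite width follows at once. The argument also closes a gap in the original proof, which compares the complex with its $1$-skeleton: for a subgroup of $\ZZ\wr\ZZ$, we show that these two spaces are not quasi-isometric.
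\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a \emph{group pair} $(G,\calp)$ we mean a finitely generated group $G$, equipped with a word metric, together with finitely many infinite subgroups forming the collection $\calp$. The left cosets of these subgroups form a set $G/\calp$. A quasi-isometry of group pairs $q\colon(G,\calp)\to(H,\calq)$ is a quasi-isometry $G\to H$ that matches $G/\calp$ with $H/\calq$ up to a bounded error; see Definition~\ref{def:pairs}. This notion was formalized by Mart\'inez-Pedroza and S\'anchez Salda\~na~\cite{MPSS22}, and its role in rigidity theory is surveyed in~\cite{HMS21}.

Abbott and Mart\'inez-Pedroza~\cite{AMP26} attached the following complex to a group pair. It has since been applied to right-angled Artin groups~\cite{AGMP25}, mapping class groups~\cite{HMP25}, and Morse subgroups~\cite{FHMM26}.

\begin{definition}[Coset intersection complex]
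The vertices of $\K(G,\calp)$ are the elements of $G/\calp$. Its simplices are the finite non-empty sets $\{g_1P_1,\dots,g_kP_k\}$ for which the group $\bigcap_i g_iP_ig_i^{-1}$ is infinite.
\end{definition}

The stabilizer of $gP$ under left multiplication is $gPg^{-1}$, so a simplex is a finite non-empty set of cosets with infinite pointwise stabilizer.

A function $\dot q\colon G/\calp\to H/\calq$ is \emph{induced by $q$} if $\dot q(A)$ is at finite Hausdorff distance from $q(A)$ for each coset $A$. No bound independent of $A$ is required. The purpose of this note is to give a short proof of the main theorem of~\cite{AMP26}.

\begin{theorem}[{\cite[Theorem 1.4]{AMP26}}]\label{thm:main}
Suppose that $q\colon(G,\calp)\to(H,\calq)$ is a quasi-isometry of group pairs.
\begin{enumerate}
\item\label{item:HE} Every map $\dot q$ induced by $q$ is a simplicial map $\K(G,\calp)\to\K(H,\calq)$, and is a homotopy equivalence.
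\item\label{item:homotopic} Any two maps induced by $q$ are homotopic.
\item\label{item:QI} Every map induced by $q$ is a quasi-isometry for the regular piecewise Euclidean length metrics. It also restricts to a quasi-isometry between the $1$-skeleta with their own path metrics.
\end{enumerate}
\end{theorem}

The only earlier proof known to us is the original one. It starts from the theorem that a coarse intersection of cosets lies near the intersection of their stabilizers, quoted from~\cite{MSW11, HW09} among other sources. From this it derives a metric description of simplices, and shows that the description passes through quasi-isometries~\cite[Lemmas 4.4--4.6]{AMP26}. Further arguments treat $1$-skeleta, pairs of induced maps, and compositions~\cite[Lemmas 4.7 and 4.13, Proposition 4.15]{AMP26}.

Here these steps are replaced by Proposition~\ref{prop:contiguous}, which says that two maps induced by one quasi-isometry are contiguous. Its proof pushes the stabilizer of a simplex forward and applies the pigeonhole principle once. Taking the two maps to be equal shows that induced maps are simplicial. Taking the quasi-isometry to be the identity provides homotopy inverses and quasi-inverses together.

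The ingredients are not new. The pigeonhole argument is a stripped-down form of the one behind the coarse intersection theorem; compare \cite[Lemma 2.2]{MSW11} and \cite[Section 4]{HW09}. The straight-line homotopy between contiguous maps is classical~\cite[Section 3.5]{Sp66}, and it is also how homotopies are built in~\cite[Lemma 4.12]{AMP26}. The bound on fibers used below is observed in~\cite[Proposition 3.4]{AMP26}, although it is not used there for Theorem~\ref{thm:main}. We include proofs of all of these.

For part~\eqref{item:QI}, a different argument is in fact needed. The proof of~\cite[Corollary 4.8]{AMP26} deduces the piecewise Euclidean statement from the assertion that $\K(G,\calp)$ is quasi-isometric to its $1$-skeleton. This can fail when the complex is infinite dimensional.

\begin{proposition}\label{prop:example}
The group $G=\ZZ\wr\ZZ$ has a subgroup $P\cong\ZZ^2$ such that $\K(G,\{P\})$ has diameter at most $2$, while its $1$-skeleton is a connected graph of infinite diameter.
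\end{proposition}

Our proof makes no such comparison, and so it shows that the theorem is correct as stated in~\cite{AMP26}. It also gives the following application directly, without the commensurators and refinements used in~\cite[Section 5.1]{AMP26}.

\begin{corollary}[{\cite[Theorem 5.3]{AMP26}}]\label{cor:height}
If one of two quasi-isometric group pairs has finite height, then so does the other. The same holds for finite width.
\end{corollary}

\subsection*{Organization}
Section~\ref{sec:pairs} fixes notation, and Section~\ref{sec:complex} proves Theorem~\ref{thm:main}. The remaining two sections are not needed for that proof. They establish Corollary~\ref{cor:height} and Proposition~\ref{prop:example}, respectively.

\section{Quasi-isometries of pairs}\label{sec:pairs}

We write $\dist_G$ for the left-invariant word metric on $G$ and $\Hdist_G$ for the associated Hausdorff distance. Let $\beta_G(r)$ be the cardinality of a closed ball of radius $r$. An element of $G$ lies in exactly one left coset of each $P\in\calp$, and therefore
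\begin{equation}\label{eq:count}
\text{at most $|\calp|\,\beta_G(r)$ cosets in $G/\calp$ meet a given ball of radius $r$.}
\end{equation}

Since our complexes may be disconnected, metrics are allowed to take the value $\infty$. A map $f\colon X\to Y$ is an \emph{$(L,C)$-quasi-isometry} if every point of $Y$ is within $C$ of a point of $f(X)$, and
\[ L^{-1}\dist(x,y)-C\le \dist(f(x),f(y))\le L\dist(x,y)+C \]
for all $x,y\in X$. In particular, one of the two distances is infinite exactly when the other is. Such a map has a \emph{quasi-inverse}: a quasi-isometry $Y\to X$ whose two compositions with $f$ are at bounded distance from the identity maps.

\begin{definition}[Quasi-isometry of group pairs]\label{def:pairs}
A quasi-isometry $q\colon G\to H$ is a \emph{quasi-isometry of group pairs} $(G,\calp)\to(H,\calq)$ if there is a constant $M$ such that the inequality $\Hdist_H(q(A),B)<M$ has a solution $B\in H/\calq$ for each $A\in G/\calp$, and a solution $A\in G/\calp$ for each $B\in H/\calq$.
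\end{definition}

Call an induced map $\dot q$ \emph{uniform} if $\Hdist_H(q(A),\dot q(A))$ is bounded independently of $A$. By definition, a uniform induced map always exists.

Let $p$ be a quasi-inverse of $q$. Choose $L$ and $C$ so that $p$ is an $(L,C)$-quasi-isometry and $p\circ q$ moves points by at most $C$. The triangle inequality through $p(q(A))$ gives
\begin{equation}\label{eq:inverse}
\Hdist_G(A,p(B))\le L\Hdist_H(q(A),B)+2C
\end{equation}
for all $A\in G/\calp$ and $B\in H/\calq$. Hence $p$ is a quasi-isometry of group pairs as well, and the roles of $p$ and $q$ can be exchanged.

\section{The coset intersection complex}\label{sec:complex}

A point of a simplicial complex is a convex combination $x=\sum_A x_AA$ of the vertices of a simplex. Simplicial maps are extended linearly, and complexes carry the weak topology, as in~\cite{AMP26}. Put
\[ \|x-y\|^2=\tfrac12\sum_A(x_A-y_A)^2, \]
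so that each simplex is regular with unit edges and has diameter at most $1$. The \emph{regular piecewise Euclidean length metric} $\dist(x,y)$ is the infimum of $\sum_j\|x^j-x^{j-1}\|$ over all strings $x=x^0,\dots,x^n=y$ in which consecutive points lie in a common simplex~\cite[Definition I.7.4]{BH99}.

Throughout this section, $q\colon(G,\calp)\to(H,\calq)$ is a quasi-isometry of group pairs with quasi-inverse $p$.

\subsection{Contiguity of induced maps}

\begin{proposition}\label{prop:contiguous}
Let $f$ and $f'$ be induced by $q$. For every simplex $\sigma$ of $\K(G,\calp)$, the set $f(\sigma)\cup f'(\sigma)$ is a simplex of $\K(H,\calq)$. Consequently $f$ and $f'$ are simplicial, they are homotopic, and $\dist(f(x),f'(x))\le1$ for every point $x$.
\end{proposition}

\begin{proof}
Write $f(\sigma)\cup f'(\sigma)=\{B_1,\dots,B_n\}$, and let $S\le G$ be the pointwise stabilizer of $\sigma$. The group $S$ is infinite. So is $q(S)$, because the fibers of $q$ are bounded and hence finite.

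For $s\in S$ and $A\in\sigma$ we have $\dist_G(s,A)=\dist_G(1,A)$. Each $B_i$ is at finite Hausdorff distance from $q(A)$ for some $A\in\sigma$, so there is a number $r$ such that
\[ \dist_H(1,h^{-1}B_i)=\dist_H(h,B_i)\le r\qquad\text{for all $h\in q(S)$ and all $i$.} \]
By~\eqref{eq:count}, the tuple $(h^{-1}B_1,\dots,h^{-1}B_n)$ takes only finitely many values as $h$ ranges over $q(S)$. It is therefore constant on an infinite subset $T\subseteq q(S)$. Fix $h_0\in T$. The infinitely many elements $hh_0^{-1}$ with $h\in T$ fix every $B_i$, so $\{B_1,\dots,B_n\}$ is a simplex.

It follows that $f$ and $f'$ are simplicial, and that $f(x)$ and $f'(x)$ lie in a common simplex for every $x$. Thus they are at distance at most $1$, and $(1-t)f(x)+tf'(x)$ is defined for $t\in[0,1]$. This formula is continuous on the product of each simplex with $[0,1]$, so it is a homotopy.
\end{proof}

\subsection{Homotopy equivalences}

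\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{item:HE} and~\eqref{item:homotopic}]
By Proposition~\ref{prop:contiguous}, the maps induced by $q$ are simplicial and homotopic to each other. Let $\dot q$ and $\dot p$ be any maps induced by $q$ and $p$. Taking $B=\dot q(A)$ in~\eqref{eq:inverse} shows that $A$ is at finite Hausdorff distance from $p(B)$, and hence from $\dot p(B)=\dot p\dot q(A)$. So $\dot p\dot q$ is induced by the identity of $G$, as is the identity of $\K(G,\calp)$. Likewise, $\dot q\dot p$ is induced by the identity of $H$. Proposition~\ref{prop:contiguous}, applied to the identities of $G$ and $H$, shows that
\begin{equation}\label{eq:identity}
\text{$\dot p\dot q$ and $\dot q\dot p$ are homotopic to the identity and move points by at most $1$.}
\end{equation}
In particular, $\dot q$ is a homotopy equivalence.
\end{proof}

\subsection{Quasi-isometries}\label{sec:QI}

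\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{item:QI}]
Any two maps induced by $q$ are at distance at most $1$ by Proposition~\ref{prop:contiguous}, so it suffices to treat one of them. Choose $\dot q$ and $\dot p$ to be uniform.

By~\eqref{eq:inverse}, there is a constant $R$ such that $\Hdist_G(A,p(B))<R$ whenever $\dot q(A)=B$. Thus all cosets in $\dot q^{-1}(B)$ meet the ball of radius $R$ about any chosen point of $p(B)$. By~\eqref{eq:count} and symmetry, there is an $N\ge1$ such that
\begin{equation}\label{eq:fibers}
\text{$\dot q$ and $\dot p$ are at most $N$-to-one on vertices.}
\end{equation}
For $x$ and $y$ in a common simplex, the Cauchy--Schwarz inequality gives
\[ \|\dot q(x)-\dot q(y)\|^2=\tfrac12\sum_B\Bigl(\sum_{A\in\dot q^{-1}(B)}(x_A-y_A)\Bigr)^2\le N\|x-y\|^2. \]
Summing along strings shows that $\dot q$ is $\lambda$-Lipschitz with $\lambda=\sqrt N$, and the same holds for $\dot p$. Together with~\eqref{eq:identity}, this yields
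\begin{equation}\label{eq:QI}
\dist(x,y)-2\le\dist(\dot p\dot q(x),\dot p\dot q(y))\le\lambda\dist(\dot q(x),\dot q(y))\le\lambda^2\dist(x,y)
\end{equation}
for all $x$ and $y$. Every point $z$ of $\K(H,\calq)$ is within $1$ of $\dot q(\dot p(z))$, so $\dot q$ is a quasi-isometry.

Finally, give the $1$-skeleta their path metrics, and let $\dot q$ and $\dot p$ be arbitrary induced maps. They are $1$-Lipschitz because they are simplicial. By Proposition~\ref{prop:contiguous}, both compositions send each vertex to itself or to a neighbor. Hence~\eqref{eq:QI} holds for vertices with $\lambda=1$, and every vertex is within $1$ of the image of $\dot q$. Every point of a graph is within $1/2$ of a vertex, so $\dot q$ is a quasi-isometry of $1$-skeleta.
\end{proof}

\section{Height and width}

These invariants go back to Gitik, Mitra, Rips and Sageev~\cite{GMRS98}. The \emph{height} of $(G,\calp)$ is the supremum of the numbers $m$ for which there are distinct cosets $g_1P_1,\dots,g_mP_m$ such that the conjugates $g_iP_ig_i^{-1}$ have infinite intersection. For the \emph{width}, only the pairwise intersections have to be infinite. Thus height measures the number of vertices in simplices of $\K(G,\calp)$, and width measures the number of vertices in cliques.

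\begin{proof}[Proof of Corollary~\ref{cor:height}]
Take $\dot q$, $\dot p$ and $N$ as in~\eqref{eq:fibers}. Each of these simplicial maps sends a simplex with $m$ vertices onto a simplex with at least $m/N$ vertices, and similarly for cliques. So the height of either pair is at most $N$ times the height of the other, and the same is true of the widths.
\end{proof}

\section{The wreath product \texorpdfstring{$\ZZ\wr\ZZ$}{Z wr Z}}

The example rests on the familiar fact that barycenters of large faces of a Euclidean simplex are close together; see~\cite{Me11} for related difficulties with infinite-dimensional polyhedra. The choice of norm matters: the $\ell^1$ length metric with unit edges agrees on vertices with the path metric of the $1$-skeleton~\cite[Lemma 2.4]{Mo13}.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Write $G=W\rtimes\langle t\rangle$, where $W$ is free abelian on $\{e_n\mid n\in\ZZ\}$ and $te_nt^{-1}=e_{n+1}$. Then $G$ is generated by $e_0$ and $t$. Let $P=\langle e_0,e_1\rangle$. Every coset has the form $wt^nP$ with $w\in W$, and it determines the integer $n$, which we call its \emph{level}. The stabilizer of such a coset is $\langle e_n,e_{n+1}\rangle$. This subgroup has infinite index in $W$, so each level contains infinitely many vertices.

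The description of the stabilizers shows that a finite non-empty set of vertices is a simplex if and only if it is contained in two consecutive levels. Hence the $1$-skeleton is connected, and an edge-path from level $0$ to level $n$ has length at least $|n|$.

Now let $x$ and $y$ be points of the complex, supported in levels $\{a,a+1\}$ and $\{b,b+1\}$ respectively, with $a\le b$. Fix $m\ge1$, and for each $n$ let $z_n$ be the barycenter of $m$ distinct vertices of level $n$. Then $z_n$ and $z_{n+1}$ lie in a common simplex, and
\[ \|z_n-z_{n+1}\|^2=\frac12\cdot\frac{2m}{m^2}=\frac1m. \]
The string $x,z_a,z_{a+1},\dots,z_b,y$ shows that $\dist(x,y)\le2+(b-a)/\sqrt m$. Since $m$ is arbitrary, $\dist(x,y)\le2$.
\end{proof}

\begin{remark}
The example also explains the choice of a uniform map in Section~\ref{sec:QI}. Every coset is at finite Hausdorff distance from its stabilizer, so the map $wt^nP\mapsto t^nP$ is induced by the identity of $G$. It sends $z_0$ and $z_1$ to vertices at distance $1$ for every $m$. Hence it is not Lipschitz, although it is a quasi-isometry.
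\end{remark}

\end{document}
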